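\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks]{hyperref}

\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\cg}{\mathtt{c}}
\newcommand{\dl}{\mathtt{d}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newmdenv[hidealllines=true,backgroundcolor=gray!25]{shade}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{The Price of Not Knowing the Network:\\ A Tight Lower Bound for Shortcuts and Routing in Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
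\maketitle

\begin{abstract}
When the nodes of a network know its topology, they can find near-optimal low-congestion shortcuts in a number of rounds close to the optimal quality (Haeupler, Wajc and Zuzic, STOC 2021). When they do not, the best algorithms lose a factor of $2^{O(\sqrt{\log n})}$ even on expanders (Ghaffari and Li, DISC 2018). It has been unclear whether a loss of this kind is necessary.

We prove that it is, for the primitive underlying these algorithms. In \emph{$M$-way routing}, every node has a random color out of $M$ and must get a packet to any node of a given random color. On every cubic graph of large enough girth, $\poly(\log M)$ rounds suffice if the topology is known. If it is unknown, the complexity with $O(\log M)$-bit messages is $2^{\Theta(\sqrt{\log M})}$. The lower bound is unconditional and allows arbitrary control messages and local computation. In the standard \congest\ model, it yields a routing task on Ramanujan graphs whose complexity jumps from $\poly(\log\log n)$ to $\Omega(\log n)$ when the topology is hidden.

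Our bound is capped by the girth and does not settle the case $M=n$. We show that a cap is hard to avoid: a super-polylogarithmic lower bound for permutation routing on expanders would imply a major circuit lower bound.
\end{abstract}

\section{Introduction}
Low-congestion shortcuts \cite{GH16} reduce MST, minimum cut and many other global problems to finding short connections that share few edges. The setting is the \congest\ model. Each node of an $n$-node graph $G$ initially knows only its identifier and its input, and in each synchronous round it can send $B$ bits over each incident edge. The standard choice is $B=\Theta(\log n)$. A shortcut algorithm has to solve two problems: good connections must \emph{exist}, and the nodes must \emph{find} them.

In several graph families, finding is free up to polylogarithmic factors. Kogan and Parter \cite{KP21} showed that in graphs of constant diameter $D$, sampling edges at random gives shortcuts of quality $\widetilde O(n^{(D-2)/(2D-2)})$ in as many rounds. This matches the lower bound of Elkin \cite{Elk04} for the worst graph in the family. Garay, Kutten and Peleg \cite{GKP98} asked for more: an algorithm that is optimal on \emph{every} graph. Haeupler, Wajc and Zuzic \cite{HWZ21} obtained one, up to polylogarithmic factors, in the \emph{supported} model, where all nodes know the labeled topology in advance. Without this knowledge, Haeupler, R\"acke and Ghaffari \cite{HRG22} construct shortcuts of quality $\poly(q)\,n^{o(1)}$ in as many rounds, where $q$ is the optimal quality.

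The subpolynomial factor appears already on constant-degree expanders, where shortcuts of polylogarithmic quality exist. Ghaffari, Kuhn and Su \cite{GKS17} route on such graphs in $2^{O(\sqrt{\log n\log\log n})}$ rounds. Ghaffari and Li \cite{GL18} improved this to $2^{O(\sqrt{\log n})}$, which remains the best bound (see \cite{HP26}; deterministic versions appear in \cite{CS20,CHS24}). Both algorithms assign random labels to the nodes and steer each packet to nodes that agree with its destination on longer and longer prefixes. Each level of this recursion multiplies the path lengths by at least a constant. The task that the recursion solves is the following.

\begin{shade}
\begin{defn}[$M$-way routing]
Let $M=2^m$. Every node receives a \emph{color} and a \emph{target}, all independent and uniform in $\{0,1\}^m$, and holds one packet. A node is \emph{served} if its packet reaches some node whose color is its target. An algorithm must serve half of the nodes in expectation.

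A \emph{$(\cg,\dl)$-shortcut} for an instance consists of a path from each served node to a node of its target color. Every path has at most $\dl$ edges, and every edge lies on at most $\cg$ paths.
\end{defn}
\end{shade}

A packet is an indivisible one-bit item, and all other content of the messages is arbitrary. An algorithm for \emph{unknown topology} may be designed for the graph $G$, but it must work for every assignment of identifiers and port numbers. For $M=n$ the task is a random-input version of expander routing.

The standard lower bounds for shortcuts \cite{Elk04,DHK12,HWZ21} hold even when the topology is known, so they cannot detect the cost of finding paths. Separations between the supported and the standard model are known for specially designed tasks \cite{FKRS19}. We know of no earlier lower bound that explains the overhead of expander routing.

\paragraph{Our Results:} We determine the complexity of $M$-way routing on graphs of large girth, for every message size. Logarithms are in base $2$, and $C$ denotes a sufficiently large absolute constant.

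\begin{shade}
\begin{thm}\label{thm:main}
Let $G$ be any cubic graph of girth $g$, let $B\ge 2$, and let
$$\kappa=\min\left\{\sqrt{\log M},\ \frac{\log M}{\log B}\right\}.$$
\begin{enumerate}
\item With unknown topology, $M$-way routing on $G$ requires $\min\{\Omega(g),\,2^{\Omega(\kappa)}\}$ rounds, even for randomized algorithms.
\item With unknown topology, $2^{O(\kappa)}\poly(\log M)$ rounds suffice if $g\ge 2^{C(\kappa+1)}\log M$.
\item With known topology, $O(\log^3 M)$ rounds suffice if $g\ge C\log M$.
\end{enumerate}
\end{thm}
\end{shade}

Thus for $B\le 2^{\sqrt{\log M}}$ and large girth, the complexity is $2^{\Theta(\sqrt{\log M})}$. The inputs are uniformly random, and the bound holds on every such graph.

The first item follows from a trade-off for shortcut construction (Theorem \ref{thm:lower}). An algorithm that spends $S$ bits per edge can only find paths of length $2^{\Omega(\log M/\log S)}$, although paths of length $O(\log M)$ exist. In other words, every additional $O(\log S)$ bits of the color double the path length, for any algorithm. This is exactly what happens in the recursion of \cite{GL18}. The proof is our main technical contribution. In the standard model it gives an exponential separation.

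\begin{shade}
\begin{cor}\label{cor:sep}
Let $B=\Theta(\log n)$. There are infinitely many cubic Ramanujan graphs on which, for some $M$, $M$-way routing takes $\poly(\log\log n)$ rounds with known topology and $\Omega(\log n)$ rounds with unknown topology.
\end{cor}
\end{shade}

The girth of a cubic graph is $O(\log n)$, so Theorem \ref{thm:main} gives no super-polylogarithmic bound in terms of $n$. In particular, it does not rule out an MST algorithm that is optimal on every graph up to $\poly(\log n)$ factors. Our last result explains why we stop there. It is in the spirit of the barriers of \cite{DKO14,EFFKO19} for subgraph detection.

\begin{shade}
\begin{thm}\label{thm:barrier}
Suppose that permutation routing, or $M$-way routing for some $M\le n$, cannot be done in $\poly(\log n)$ \congest\ rounds on some family of constant-degree regular expanders. Then a polynomial-time solvable search problem, embedding a hypercube in an expander, has no Boolean circuits of near-linear size and polylogarithmic depth.
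\end{thm}
\end{shade}

No lower bound of this strength is known for any explicit problem. We leave two questions open. The first is whether the embedding problem in fact has such circuits. The second is whether Theorem \ref{thm:main} extends to algorithms that deliver the contents of packets by coding, without ever establishing paths.

\section{The Routing Algorithms}
We prove items 3 and 2 of Theorem \ref{thm:main}, in this order. Nothing here is used in the lower bound.

\paragraph{Known topology.} Let $r=O(m)$ be the least radius for which a ball contains at least $C_0M$ nodes, where $C_0$ is a large constant. Let $s=\Theta(M)$ be the size of such a ball.

\begin{shade}
\textbf{Routing with known topology:}
\begin{enumerate}
\item For each color $w$, make every node a \emph{$w$-center} with probability $5/s$. Each node within distance $r$ of a $w$-center joins the cell of the nearest one. Ties are broken by a random order on the centers.
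\item Each node sends a \emph{notice} to its center for its own color, and sends its packet to its center for its target. Messages record their routes.
\item Each center sends up to two packets back along the route of each notice of the same color.
\end{enumerate}
\end{shade}

Step 1 needs no communication: a good outcome is fixed by averaging, and all nodes compute the same one. A node has no $w$-center with probability at most $e^{-5}$. Cells with fewer than $s/500$ nodes contain at most $1\%$ of the nodes in expectation. In a larger cell, the numbers of packets and of notices are binomial with the same large mean. So all but $1\%$ of these packets are matched to a notice, in expectation.

Let $Y_e$ be the number of messages that use edge $e$ in Step 2. Routes have length at most $r$ and all edges have isomorphic neighborhoods, so $\E Y_e=O(r)$. Given the centers, $Y_e$ is a sum of independent indicators with mean $\frac2M\sum_w x_w$. Here $x_w\le s$ counts the nodes whose route to their $w$-center uses $e$, and the $x_w$ are independent. Hence $\E Y_e^2=O(r^2)$.

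A message waits at $e$ for at most $Y_e$ others in Step 2, and for at most $2Y_e$ others in Step 3. The average waiting time is thus $O(r^2)$ transmissions. By Markov's inequality, stopping each step after $O(r^2)$ transmissions loses only another $1\%$ of the packets. A transmission has $O(m)$ bits, so the algorithm takes $O(m^3)$ rounds.

\paragraph{Unknown topology.} This is a local version of the algorithm of Ghaffari and Li \cite{GL18}. Its pairing step also resembles the collision algorithms of \cite{BKW03,Wag02}. Let $k=\lceil\kappa\rceil$ and $b=2^{\lceil m/k\rceil}$. Pad colors and targets with random bits, and read them as $k$ digits in base $b$. Let $r=2^{k+3}$, $\Delta=2^{C_0k}bm$ and $L=C_0r\lceil\log\Delta\rceil=2^{O(k)}m$. The girth exceeds $2L$ by assumption.

\begin{shade}
\textbf{Routing with unknown topology:}
\begin{enumerate}
\item Each node starts $\Delta$ non-backtracking random walks of length $L$. Each walk is an undirected \emph{$0$-link} between its ends.
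\item For $j=0,\dots,k-2$, each node groups its $j$-links by digit $j+1$ of the color at their far end. It pairs the links of each group at random, leaving at most one unpaired. Each pair is spliced into a \emph{$(j+1)$-link}.
\item For $j=0,\dots,k-1$, each packet crosses a random incident $j$-link whose far end has the correct digit $j+1$. Packets that choose the same link are dropped.
\end{enumerate}
\end{shade}

The ends of a $j$-link agree on their first $j$ digits, so a packet that survives is delivered. Fix a node $v$, and consider the nodes within distance $r$ of $v$ in the graph of $0$-links. A walk ends at any given node with probability at most $2^{-L}$. So the expected number of cycles in this region is $O(r)(2\Delta)^{2r+1}2^{-L}$, which is tiny. By Chernoff and union bounds, all degrees in the region lie in $[\Delta,3\Delta]$. Assume both properties.

By induction, the $j$-links at a node are non-backtracking paths of $0$-links with distinct first links. Their far ends are therefore distinct, and digit $j+1$ is still independent and uniform at these ends. Suppose the current degrees are at least $\Delta/2$. Then each group holds at least a $1/(2b)$ fraction of the links of its node, except with probability $e^{-\Omega(\Delta/b)}$. The links of a node are then left unpaired at their far ends independently, each with probability at most $4b/\Delta$. So the node loses at most $\Delta/(2k)$ links at this level, except with probability $e^{-\Omega(\Delta/k)}$. Take a union bound over the $(3\Delta)^{r+1}$ nodes and the $k$ levels. With probability $0.99$, all groups within distance $r/2$ of $v$ are balanced in this sense, and all degrees there stay in $[\Delta/2,3\Delta]$.

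Given the links, a packet takes a particular link at its node with probability at most $4/\Delta$. So after $j$ moves, a node holds at most $12^j$ packets in expectation. The packet of $v$ is therefore dropped with probability $O(12^k/\Delta)$.

Finally, each $0$-link lies in at most $2^j$ of the $j$-links. We let each edge of $G$ carry $O(\Delta L)$ of the $0$-links. By a Chernoff bound, this cap is exceeded within distance $rL$ of $v$ only with tiny probability. The algorithm makes $O(k)$ passes over links of length at most $2^kL$, with messages of $O(m)$ bits. It thus takes $2^{O(k)}\poly(m)\lceil b/B\rceil$ rounds. This proves item 2, because $b\le 2\max\{B,2^{\sqrt m}\}$.

\section{Lower Bound Argument}
We prove a lower bound for constructing shortcuts. The output is local: each node holds at most $\cg$ slots per incident edge, and knows which slots continue which paths. No restriction is placed on the algorithm. Subsection \ref{sec:tilt} introduces our main tool, and Subsection \ref{sec:proof} contains the induction.

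\begin{thm}\label{thm:lower}
Let $G$ be a cubic graph of girth $g$, with unknown topology. Suppose that a $T$-round algorithm with $B$-bit messages outputs a $(\cg,\dl)$-shortcut that serves half of the nodes in expectation, and that $T+\dl+2\le g/8$. Then
$$\log M=O\big(\log(\dl+2)\cdot\log(TB\,\cg\,\dl\log M)\big).$$
\end{thm}

\paragraph{High-Level Description of the Argument.} Fix a path in the graph and condition on the algorithm selecting it. A segment with $r$ inner nodes is one of $2^r$ candidates through its first edge. Its \emph{budget} at time $t$ measures how many of these candidates are still plausible. Every budget is spent by the end of the algorithm. A \emph{piece} is a minimal segment whose budget is a large multiple of $\log S$, where $S$ is the number of bits per edge. We show:
\begin{itemize}
\item[] \emph{The two end edges of a piece of length $2^j$ share only $O(j\log S)$ bits of information.}
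\end{itemize}
The ends of the whole path share the $m$ bits of a color. Rewinding time until a piece appears then gives $m=O(\log\dl\cdot\log S)$.

Suppose that the claim holds with bound $h$ for pieces of half the length, and consider the middle edge of a piece. If the two ends share much more than $h$ bits, then much information beyond the first $h$ bits crosses the middle edge towards one end. The induction hypothesis implies that this late information is never absorbed on the way. It also adds up where two candidate paths merge. But the piece has far more than $S$ candidates converging on that end, and the end edge carries only $S$ bits.

The proof uses the rectangle property from communication complexity. It also uses the fact, familiar from Kolmogorov complexity, that Shannon's inequalities hold for typical outcomes up to a small error. Counting arguments for local processes on trees appear in \cite{BS18}, where bandwidth plays no role.

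\subsection{Tilted Paths}\label{sec:tilt}

\paragraph{A protocol on the tree.} We may assume that $M$ is large. Serving half of the nodes requires $\dl\ge m-3$, so $n$ is large too. Choose identifiers and port numbers at random, and fix any shared randomness by averaging. Whether a node is served depends only on the ball of radius $g/8$ around it. This ball is a tree with $O(n^{1/4})$ nodes, as $n\ge2^{g/2}$. Independent identifiers are distinct on it with probability $1-o(1)$.

We can therefore run the algorithm on the infinite cubic tree, giving each node independent and identically distributed \emph{data}: identifier, ports, color, target and coins. Each node is then served with probability at least $1/3$.

Split the tree into its two bipartition classes, and rewrite the algorithm as a sequence of \emph{steps}. In odd steps, each node of the first class sends one bit on each incident edge. In even steps, the second class does so. We add two phases.
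\begin{itemize}
\item In the first $4m$ steps, the nodes announce their colors and targets to their neighbors. Steps $4r-3,\dots,4r$ carry the $r$th bits.
\item At the end, the nodes verify the paths, and each node gives distinct names to the served paths through it. They then write on each edge a list of the served paths that use it. An entry contains the direction and length of the path, the position of the edge on it, and its names at both endpoints.
\end{itemize}
Let $S=\poly(T,B,\cg,\dl,m)$ be the number of steps, padded so that $S\ge\cg,\dl$. Put $K=C\log S$, and let $P$ be the law of the execution. It is invariant under automorphisms that preserve the bipartition. This is the only place where we use that the topology is unknown.

We also use the \emph{rectangle property}. Condition on the transcripts, up to some time, of a finite set of edges, and delete these edges. Then the data of the remaining components are independent, and the law of each component depends only on the transcripts at its boundary. Indeed, the conditioning event is an intersection of events, one for each component.

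\paragraph{Budgets.} A node is served by a path with at most two edges with probability $O(1/M)$. So for some $2\le\ell<\dl$, it is served by a path with $\ell+1$ edges with probability at least $1/(4S)$. Fix such a path $e_0,\dots,e_\ell$, drawn from left to right. Let $\cE$ be the event that this path serves its leftmost node. By symmetry, $p=P(\cE)$ satisfies
$$1/(12S)\le 2^\ell p\le 1.$$
Let $Q=P(\,\cdot\mid\cE)$ be the \emph{tilted} law.

Let $\Pi_y^t$ be the transcript of $e_y$ up to step $t$. For $u\le v$, the \emph{segment} $[u,v]$ has \emph{length} $v-u$. It consists of the edges $e_u,\dots,e_v$ and the $v-u$ nodes between them. Each of these nodes has a third edge, its \emph{side edge}. The \emph{view} $V_{uv}^t$ lists the transcripts up to step $t$ of $e_u,\dots,e_v$ and of these side edges. In particular $V_{yy}^t=\Pi_y^t$. A \emph{sample} is a value of $V_{0\ell}^S$ in the support of $Q$.

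All quantities below are functions of the sample. We write $Q(X\mid Z)$ for the conditional probability of the observed value of $X$, given the observed value of $Z$. Define
$$\Lambda(X)=\log\frac{Q(X)}{P(X)},\qquad i(X;Y\mid Z)=\log\frac{Q(X,Y\mid Z)}{Q(X\mid Z)\,Q(Y\mid Z)}.$$
The chain rule holds exactly for $i$.

\begin{defn}
The \emph{budget} of $[u,v]$ at time $t$ is $\eta_{uv}^t=(v-u)-\Lambda(V_{uv}^t)$. Its \emph{information} is $I_{uv}^t=i(\Pi_u^t;\Pi_v^t)$.
\end{defn}

\begin{lem}\label{lem:budget}
For every sample, all $u\le y\le v$ and all $t$, we have $\eta_{uv}^t\ge-K$ and $\eta_{uv}^S\le0$. Moreover,
\begin{equation}\label{eq:split}
\eta_{uv}^t=\eta_{uy}^t+\eta_{yv}^t-\eta_{yy}^t-i(V_{uy}^t;V_{yv}^t\mid\Pi_y^t).
\end{equation}
\end{lem}
\begin{proof}
There are $2^{\ell-(v-u)}$ paths that agree with ours in positions $u,\dots,v$. They are permuted transitively by automorphisms that fix every edge of the view. So, given $V_{uv}^t$, the expected number of them that serve their first node is
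\begin{equation}\label{eq:count}
2^{\ell-(v-u)}P(\cE\mid V_{uv}^t)=2^\ell p\cdot2^{-\eta_{uv}^t}.
\end{equation}
This number is at most $\cg\le S$, which gives the first bound. At time $S$ the lists certify that it is at least $1$, which gives the second. The rectangle property gives $P(V_{uv}^t)P(\Pi_y^t)=P(V_{uy}^t)P(V_{yv}^t)$, and \eqref{eq:split} follows.
\end{proof}

\paragraph{Regular samples.} We write $x\lesssim y$ for $x\le y+O(K)$, with an absolute constant. All our approximate inequalities come from one source.

\begin{obs}\label{obs:markov}
Suppose that for each value of $Z$, the function $\rho(\,\cdot\mid Z)\ge0$ has total mass at most $1$. Then $\rho(X\mid Z)\le2^KQ(X\mid Z)$, except with $Q$-probability at most $2^{-K}$.
\end{obs}

This is Markov's inequality for the ratio of the two sides. We apply it $S^{O(1)}$ times, because each application is specified by a bounded number of positions and times. A sample is \emph{regular} if all these applications succeed, including those in the proof of Lemma \ref{lem:enter} and their mirror images. For large $C$, the regular samples have $Q$-probability at least $3/4$. They have the following properties.
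\begin{itemize}
\item[(R1)] $i(X;Y\mid Z)\ge-K$, where $X,Y,Z$ are tuples of at most three views or color prefixes. Take $\rho=Q(X\mid Z)Q(Y\mid Z)$. By the chain rule, $i(X';Y\mid Z)\lesssim i(X;Y\mid Z)$ whenever $X'$ is a function of $X$.
\item[(R2)] $\eta_{uv}^t\le\eta_{uv}^s+K$ for $s\le t$. Take $\rho=Q(V_{uv}^s)P(V_{uv}^t\mid V_{uv}^s)$. With $s=0$ and Lemma \ref{lem:budget}, this gives $|\Lambda(\Pi_y^t)|\le K$.
\item[(R3)] $Q(\Pi_y^t\mid\Pi_y^{t-1})\ge2^{-K-1}$ and $Q(\Pi_y^t)\ge2^{-S-K}$. Take $\rho$ uniform. Hence $I_{uv}^t$ and $i(\Pi_y^t;Z)$, for a fixed $Z$, increase by $O(K)$ per step.
\item[(R4)] Let $\sigma_t$ be the bit on $e_y$ in step $t$. Let $J$ be the set of steps in some time interval in which this bit moves in one given direction. Let $Z$ consist of at most two edge transcripts. Let $q_t$ be $P(\,\cdot\mid\Pi_y^{t-1})$, or $Q(\,\cdot\mid Z',\Pi_y^{t-1})$ for a part $Z'$ of $Z$. Then
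$$\sum_{t\in J}\log\frac{Q(\sigma_t\mid Z,\Pi_y^{t-1})}{q_t(\sigma_t)}\ge-K.$$
Take for $\rho$ the law that draws the bits in $J$ from $q_t$, and the other bits from $Q$ given $Z$ and the past.
\end{itemize}
From now on all samples are regular. By \eqref{eq:split}, budgets are nearly subadditive:
\begin{equation}\label{eq:sub}
\eta_{uv}^t\le\eta_{uy}^t+\eta_{yv}^t+2K.
\end{equation}
A segment of length at most $1$ has budget at most $K+1$, by (R2).

\begin{defn}
A \emph{piece} at time $t$ is an inclusion-minimal segment with $\eta^t\ge30K$. A segment is \emph{tame} at time $t$ if it and all its sub-segments have $\eta^t\le70K$.
\end{defn}

By \eqref{eq:sub}, a piece is tame. So is a segment that splits into two parts, neither of which contains a piece. In a tame segment, each edge separates the two sides even under $Q$.

\begin{lem}\label{lem:tame}
Let $[u,v]$ be tame at time $t$, and let $u\le y\le v$. Let $X$ and $Y$ be views contained in $V_{uy}^t$ and $V_{yv}^t$, respectively. Then
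$$i(X;Y\mid\Pi_y^t)\lesssim0\qquad\text{and}\qquad i(X;Y)\lesssim i(\Pi_y^t;Y).$$
Consequently, $I_{uv}^t\lesssim I_{u'v'}^t$ for every sub-segment $[u',v']$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{eq:split}, Lemma \ref{lem:budget} and (R1). For the second,
$$i(X;Y)\lesssim i(X,\Pi_y^t;Y)=i(\Pi_y^t;Y)+i(X;Y\mid\Pi_y^t).$$
Apply this bound at $u'$, and then its mirror image at $v'$, to get the last claim.
\end{proof}

\begin{lem}[Rewinding]\label{lem:rewind}
Suppose that in a sample, every piece of length at most $2^j$, at every time, has information at most $\mu\ge0$. Split a segment $[u,v]$ into two halves of length at most $2^j$. Let $t_1$ be the first time at which neither half contains a piece. Then $[u,v]$ is tame at time $t_1$, and $I_{uv}^{t_1}\lesssim\mu$.
\end{lem}
\begin{proof}
The time $t_1$ exists since $\eta^S\le0$, and tameness was noted above. If $t_1=0$, then $I_{uv}^{t_1}=0$. Otherwise, one half contains a piece $[u',v']$ at time $t_1-1$. By Lemma \ref{lem:tame} and (R3),
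$$I_{uv}^{t_1}\lesssim I_{u'v'}^{t_1}\lesssim I_{u'v'}^{t_1-1}\le\mu.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:proof}
The key lemma is the following.

\begin{lem}\label{lem:key}
There is an absolute constant $C_1$ such that the following holds for every $j\le\log S$. There is a set $\cG_j$ of regular samples, with $Q(\cG_j)\ge3/4-j/S^2$, in which every piece of length at most $2^j$ has information at most $C_1jK$.
\end{lem}

No piece has length at most $1$, so $\cG_0$ can be the set of all regular samples. Assume the lemma for $j$. Let $h=C_1jK+O(K)>0$ be the bound that Lemma \ref{lem:rewind} gives for the samples in $\cG_j$. The implied constants below do not depend on $C_1$ or $j$.

\paragraph{Levels and flux.} Fix a position $c$ and a time $\tau$, and let $Z=\Pi_c^\tau$. For $y\le c$ and $t\le\tau$, the \emph{level} of $e_y$ is
$$\lambda_y^t=\log\frac{Q(\Pi_y^t\mid Z)}{P(\Pi_y^t)}=i(\Pi_y^t;Z)+\Lambda(\Pi_y^t).$$
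By (R2), it is within $K$ of $i(\Pi_y^t;Z)$. The \emph{gain} of step $t$ is
$$\lambda_y^t-\lambda_y^{t-1}=\log\frac{Q(\sigma_t\mid Z,\Pi_y^{t-1})}{P(\sigma_t\mid\Pi_y^{t-1})}.$$
Let $R_y(s,s')$ be the total gain of the steps in $(s,s']$ in which the bit on $e_y$ moves to the right. Define $L_y(s,s')$ likewise for the bits that move to the left. Each of the two is at least $-K$ by (R4), and their sum is $\lambda_y^{s'}-\lambda_y^s$.

Let $s_y$ be the first time at which $\lambda_y^t\ge h$, or $s_y=\tau$ if there is none. By (R3), $\lambda_y^{s_y}\lesssim h$. The \emph{flux} of $e_y$ is
$$F_y=R_y(s_y,\tau).$$
If $F_y>0$, then $s_y<\tau$, and so $\lambda_y^{s_y}\ge h$.

All these quantities are functions of $y$, $Z$ and the transcript $\Pi_y^\tau$. A prime denotes the same function applied to the transcript of the side edge at the right endpoint of $e_y$. (A step whose past has $Q$-probability zero is given gain $0$.)

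We first bound the gain of the bits that enter a segment from outside.

\begin{lem}\label{lem:enter}
Let $u<v\le c$ and $s\le r_1,r_2,r_3\le\tau$. Suppose that $[u,c]$ is tame at time $\tau$ and that $\eta_{uv}^s\le71K$. Let $\Gamma=R_u(r_1,\tau)+L_v(r_2,\tau)$; if $v=u+1$, we may also add $R'_u(r_3,\tau)$ to $\Gamma$. Then
$$\Gamma\lesssim\lambda_v^\tau-i(V_{uv}^s;Z).$$
\end{lem}
\begin{proof}
Write $V^t=V_{uv}^t$, and regard the value of $Z$ as a fixed parameter. Then $2^\Gamma$ is a product of factors $q(\sigma)/P(\sigma\mid\text{past of its edge})$. There is one factor for each counted bit $\sigma$, and $q$ is a distribution determined by the past of that edge.

Every counted bit is sent from outside the segment. By the rectangle property, given $V^{t-1}$, the entering bits of step $t$ are independent under $P$. Each has the law appearing in its denominator; for the side edge this uses symmetry. So the factors of each step have conditional expectation at most $1$. It follows that
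$$\rho(V^\tau\mid Z)=Q(V^s\mid Z)\,P(V^\tau\mid V^s)\,2^\Gamma$$
has total mass at most $1$. Observation \ref{obs:markov} now gives
$$\Gamma\lesssim\log\frac{Q(V^\tau\mid Z)}{P(V^\tau)}-\log\frac{Q(V^s\mid Z)}{P(V^s)}=\eta_{uv}^s-\eta_{uv}^\tau+i(V^\tau;Z)-i(V^s;Z).$$
Here $\eta_{uv}^s-\eta_{uv}^\tau\le72K$. By Lemma \ref{lem:tame}, $i(V^\tau;Z)\lesssim\lambda_v^\tau$.
\end{proof}

Next, flux is not lost along a path, and it adds up at a node.

\begin{lem}\label{lem:flux}
Consider a sample in $\cG_j$. Let $u<v\le c$ and $c-u\le2^{j+1}$. Suppose that $[u,c]$ contains no piece at time $\tau$, and that $F_u>0$.
\begin{enumerate}
\item $F_u\lesssim F_v$.
\item If $v=u+1$ and $s_u\le s'_u$, then $F_u+F'_u\lesssim F_v$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $V^t=V_{uv}^t$.

(1) Let $t_1$ be the time given by Lemma \ref{lem:rewind} for $[u,v]$. Then $t_1\le\tau$ and $I_{uv}^{t_1}\le h$. Let $\theta=\max\{t_1,s_u,s_v\}$. By (R2), $\eta_{uv}^\theta\le71K$. Apply Lemma \ref{lem:enter} with $s=r_1=r_2=\theta$, and substitute $L_v(\theta,\tau)=\lambda_v^\tau-\lambda_v^\theta-R_v(\theta,\tau)$. This gives
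$$R_u(\theta,\tau)\lesssim R_v(\theta,\tau)+\lambda_v^\theta-i(V^\theta;Z).$$
By (R4), $R_v(\theta,\tau)\lesssim F_v$. Also $R_u(s_u,\theta)\lesssim\lambda_u^\theta-\lambda_u^{s_u}\le\lambda_u^\theta-h$. Adding up,
$$F_u\lesssim F_v+\big(\lambda_u^\theta+\lambda_v^\theta-h-i(V^\theta;Z)\big).$$
We show that the bracket is $\lesssim0$. If $\theta=s_u$, then $\lambda_u^\theta\lesssim h$, and $\lambda_v^\theta\lesssim i(V^\theta;Z)$ by (R1). The case $\theta=s_v$ is symmetric. If $\theta=t_1$, use the identity
$$i(X,Y;Z)=i(X;Z)+i(Y;Z)-i(X;Y)+i(X;Y\mid Z)$$
with $X=\Pi_u^\theta$ and $Y=\Pi_v^\theta$. With (R1), it gives $i(V^\theta;Z)\gtrsim\lambda_u^\theta+\lambda_v^\theta-I_{uv}^{t_1}\ge\lambda_u^\theta+\lambda_v^\theta-h$.

(2) Let $s=\min\{s_u,s_v\}$, which is less than $\tau$. One of $e_u,e_v$ has level at least $h$ at time $s$, so $i(V^s;Z)\gtrsim h$. A segment of length $1$ always has budget at most $K+1$. Hence Lemma \ref{lem:enter} gives
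$$F_u+F'_u+L_v(s_v,\tau)\lesssim\lambda_v^\tau-h.$$
Finally, $L_v(s_v,\tau)=\lambda_v^\tau-\lambda_v^{s_v}-F_v\gtrsim\lambda_v^\tau-h-F_v$.
\end{proof}

Let $\epsilon=O(K)$ be at least $2K$ and at least the additive errors in Lemma \ref{lem:flux}. Fix $b<c$ with $c-b\le2^{j+1}$. Call a value of $V_{bc}^\tau$ \emph{bad} if it occurs in some sample of $\cG_j$ and satisfies all of the following:
\begin{itemize}
\item $[b,c]$ contains no piece at time $\tau$;
\item $\eta_{bc}^\tau\ge10K$;
\item $F_b\ge4\epsilon$.
\end{itemize}
The next lemma is where the bandwidth is used.

\begin{lem}\label{lem:bad}
The set $\cB$ of bad values satisfies $Q(V_{bc}^\tau\in\cB)\le S\cdot2^{-10K}$.
\end{lem}
\begin{proof}
A \emph{leg} is one of the $2^{c-b}$ paths that start with $e_c$ and continue to the left for $c-b$ more edges. Each leg has a view, and by symmetry all these views have the same law under $P$. We claim that in \emph{every} execution, at most $S$ legs have a bad view.

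The bad legs form a binary tree whose root edge is $e_c$. They all share $Z=\Pi_c^\tau$, so each edge of this tree has a well-defined flux. The quantities in the conclusions of Lemma \ref{lem:flux} depend only on $V_{bc}^\tau$. Hence these conclusions hold along every bad leg.

Say that an edge of the tree is \emph{basic} if it is a leaf edge, or if it is the parent edge of a branching node. We show by induction from the leaves that an edge lying on $k$ bad legs has flux at least $(k+3)\epsilon$ if it is basic, and at least $(k+2)\epsilon$ otherwise.
\begin{itemize}
\item A leaf edge has $k=1$ and flux at least $4\epsilon$.
\item For an edge that is not basic, apply Lemma \ref{lem:flux}(1) to it and the nearest basic edge below it.
\item At a branching node, suppose that the child edges lie on $k_1$ and $k_2$ bad legs. Apply Lemma \ref{lem:flux}(2) to a bad leg through the child whose level reaches $h$ first. The parent edge has flux at least $(k_1+2)\epsilon+(k_2+2)\epsilon-\epsilon=(k_1+k_2+3)\epsilon$.
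\end{itemize}
At the root, $\lambda_c^\tau=-\log P(Z)\le S+2K$ by (R2) and (R3). So $F_c\le S+3K$ by (R4). If there are $k$ bad legs, then $(k+2)\epsilon\le S+3K$, and so $k\le S$.

Taking expectations, $P(V_{bc}^\tau\in\cB)\le S\cdot2^{-(c-b)}$. On $\cB$, the ratio $Q/P$ equals $2^{(c-b)-\eta_{bc}^\tau}$, which is at most $2^{(c-b)-10K}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Obtain $\cG_{j+1}$ from $\cG_j$ by removing every sample that has a bad view for some $b,c,\tau$. Do the same with left and right exchanged. By Lemma \ref{lem:bad}, this removes probability at most $1/S^2$.

Take a sample in $\cG_{j+1}$, and a piece $[a,c]$ at time $\tau$ of length at most $2^{j+1}$. Let $b\ge a$ be minimal with $\eta_{ab}^\tau\ge10K$. By \eqref{eq:sub}, $\eta_{ab}^\tau\le14K$, and therefore $\eta_{bc}^\tau\ge10K$. Thus $a<b<c$, and neither $[a,b]$ nor $[b,c]$ contains a piece.

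Let $A=\Pi_a^\tau$ and $Z=\Pi_c^\tau$. No view is bad. So the flux of $e_b$ to the right, with respect to $Z$, is less than $4\epsilon$. So is its flux to the left, with respect to $A$. Let $\theta$ be the later of the two threshold times of $e_b$; by symmetry, suppose it is the one for $Z$. Put $X^t=\Pi_b^t$ and
$$U^t=i(A;Z\mid X^t).$$
Then $U^0=I_{ac}^\tau$, and $U^\tau\lesssim0$ by Lemma \ref{lem:tame}. We bound the decrease of $U$ before and after $\theta$. First, by the chain rule and (R1),
$$U^0-U^\theta=i(X^\theta;Z)-i(X^\theta;Z\mid A)\lesssim\lambda_b^\theta\lesssim h.$$
Second, consider a step $t>\theta$ in which a bit $\sigma$ moves to the right. Bayes' rule gives
$$U^{t-1}-U^t=\log\frac{Q(\sigma\mid Z,X^{t-1})}{P(\sigma\mid X^{t-1})}-\log\frac{Q(\sigma\mid X^{t-1})}{P(\sigma\mid X^{t-1})}-\log\frac{Q(\sigma\mid A,Z,X^{t-1})}{Q(\sigma\mid A,X^{t-1})}.$$
Sum over these steps. The first terms add up to $R_b(\theta,\tau)\lesssim F_b\lesssim0$. Each of the two subtracted sums is at least $-K$, by (R4). The steps in which the bit moves to the left are handled in the same way, with $A$ and $Z$ exchanged. Hence $U^\theta-U^\tau\lesssim0$.

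Altogether, $I_{ac}^\tau\lesssim h\lesssim C_1jK$. The error is an absolute multiple of $K$, and we take $C_1$ larger than this multiple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $j=\lfloor\log\ell\rfloor$, and take any sample in $\cG_j$. Apply Lemma \ref{lem:rewind} to $[0,\ell]$. It gives a time $t$ with
$$\eta_{0\ell}^t\le70K\qquad\text{and}\qquad I_{0\ell}^t=O((j+1)K).$$
Let $r=\min\{m,\lfloor t/4\rfloor\}$. Under $Q$, the target of the first node equals the color of the last node. Let $W$ consist of their first $r$ bits. Both $\Pi_0^t$ and $\Pi_\ell^t$ determine $W$.

Since $\Lambda(\Pi_0^t)\le K$ for every sample, $Q(W)\le2^{K-r}$. So by (R1),
$$I_{0\ell}^t=-\log Q(W)+i(\Pi_0^t;\Pi_\ell^t\mid W)\gtrsim r.$$
If $r<m$, then the announcements are still in progress. The last $m-r-1$ bits of this target and this color are then independent and uniform under $P$, given $V_{0\ell}^t$. Hence $P(\cE\mid V_{0\ell}^t)\le2^{-(m-r-1)}$, and \eqref{eq:count} gives $\eta_{0\ell}^t\gtrsim m-r$. The same bound holds when $r=m$, by Lemma \ref{lem:budget}. Therefore
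$$m\lesssim I_{0\ell}^t+\eta_{0\ell}^t=O(\log\dl\cdot\log S).\qedhere$$
\end{proof}

\section{Implications for Distributed Routing}

\paragraph{Proof of Theorem \ref{thm:main}(1).} Take a $T$-round routing algorithm, and let each packet record the ports it passes. Each destination erases the loops from this record and sends a confirmation back along the resulting path. This is a $2T$-round algorithm with $\poly(T,B)$-bit messages that outputs a $(2TB,T)$-shortcut. So either $T=\Omega(g)$, or Theorem \ref{thm:lower} gives
$$m=O\big(\log T\cdot(\log T+\log B+\log m)\big).$$
In the latter case, $\log T=\Omega(\min\{\sqrt m,\ m/\log B\})$. \qed

\paragraph{Proof of Corollary \ref{cor:sep}.} Morgenstern \cite{Mor94} constructed infinitely many cubic Ramanujan graphs of girth $\Omega(\log n)$. Take $m=\lceil C'(\log\log n)^2\rceil$ for a large constant $C'$. Then the term $2^{\Omega(\kappa)}$ is at least $\log n$. Apply items 1 and 3 of Theorem \ref{thm:main}. \qed

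\paragraph{The circuit barrier.} The input to the \emph{hypercube embedding problem} is a multigraph on the vertex set $\{0,1\}^j$, given by adjacency lists. Let $N=2^j$ and let $\Delta$ bound the degrees. It is promised that every set $U$ of at most $N/2$ vertices has at least $|U|$ outgoing edges. The output is a path for each edge of the hypercube on $\{0,1\}^j$, given as one forwarding table per vertex. The congestion and dilation must be $\poly(\Delta,\log N)$. The problem is solvable in polynomial time by the routing theorem of Leighton and Rao \cite{LR99}.

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Suppose that the problem has circuits of size $N\cdot\poly(\Delta,\log N)$ and depth $\poly(\Delta,\log N)$. We route on any constant-degree regular expander $G$ in $\poly(\log n)$ rounds. The idea is to use each embedded hypercube to compute the next one. Messages on paths of polylogarithmic congestion and dilation can be delivered in polylogarithmic time by queueing, and we use this throughout.

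Build a BFS tree, which has depth $O(\log n)$, and number the nodes in preorder. For each $j\le\log n$, repeated halving splits the numbers into $2^j$ nearly equal intervals. Represent each interval by its first node. A subtree is a range of numbers, so only two intervals of a level can have nodes on both sides of a tree edge. Hence all intervals of a level can send polylogarithmically many messages internally, along the tree, with polylogarithmic congestion.

Each representative of level $j$ now builds $s=C\log n$ paths. A path goes to a random node of its interval, follows a lazy random walk of $O(\log n)$ steps, and continues to the representative of the interval it has reached. This embeds a multigraph $X_j$ on $2^j$ vertices in $G$. With high probability, $X_j$ has degrees $O(\log n)$, and the embedding has polylogarithmic congestion and dilation. For a set $U$ of at most half of the vertices, each of the $s|U|$ paths that start in $U$ ends outside $U$ independently, with probability at least $1/4$. By Chernoff and union bounds, $X_j$ satisfies the promise with high probability.

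Suppose that a hypercube on the representatives of level $j-1$ is already embedded with polylogarithmic quality. Each representative of level $j$ sends its adjacency list in $X_j$ to the representative of its parent interval. The hypercube then evaluates the circuit for $X_j$. To do so, reduce the fan-out to two, spread the gates evenly, and proceed layer by layer. Each layer is a fixed communication pattern of polylogarithmic load, which a hypercube can route in polylogarithmic time \cite{Lei92}. The output tables are sent back to the representatives of level $j$.

This embeds a hypercube in $X_j$, and thus in $G$. The new paths do not use the old hypercube, so their quality does not deteriorate with $j$.

At the last level, the hypercube has more than $n/2$ nodes and each interval has at most two. A hypercube can sort and compute prefix sums in polylogarithmic time \cite{Lei92}. Sorting the packets together with the identifiers solves permutation routing. For $M$-way routing, sort the packets together with the colors, and spread the packets of each target evenly over the nodes of that color. A given color is present with probability at least $1-1/e$, and with high probability each node receives $O(\log n)$ packets.
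\end{proof}

\begin{thebibliography}{EFFKO19}

\bibitem[BKW03]{BKW03}
A.~Blum, A.~Kalai, and H.~Wasserman.
Noise-tolerant learning, the parity problem, and the statistical query model.
\emph{J. ACM}, 50(4), 2003.

\bibitem[BS18]{BS18}
\'A.~Backhausz and B.~Szegedy.
On large-girth regular graphs and random processes on trees.
\emph{Random Structures \& Algorithms}, 53(3), 2018.

\bibitem[CHS24]{CHS24}
Y.-J. Chang, S.-E. Huang, and H.-H. Su.
Deterministic expander routing: Faster and more versatile.
In \emph{PODC}, 2024.

\bibitem[CS20]{CS20}
Y.-J. Chang and T.~Saranurak.
Deterministic distributed expander decomposition and routing with applications in distributed derandomization.
In \emph{FOCS}, 2020.

\bibitem[DHK$^+$12]{DHK12}
A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg, and R.~Wattenhofer.
Distributed verification and hardness of distributed approximation.
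\emph{SIAM J. Comput.}, 41(5), 2012.

\bibitem[DKO14]{DKO14}
A.~Drucker, F.~Kuhn, and R.~Oshman.
On the power of the congested clique model.
In \emph{PODC}, 2014.

\bibitem[EFF$^+$19]{EFFKO19}
T.~Eden, N.~Fiat, O.~Fischer, F.~Kuhn, and R.~Oshman.
Sublinear-time distributed algorithms for detecting small cliques and even cycles.
In \emph{DISC}, 2019.

\bibitem[Elk04]{Elk04}
M.~Elkin.
Unconditional lower bounds on the time-approximation tradeoffs for the distributed minimum spanning tree problem.
In \emph{STOC}, 2004.

\bibitem[FKRS19]{FKRS19}
K.-T. Foerster, J.~H. Korhonen, J.~Rybicki, and S.~Schmid.
Does preprocessing help under congestion?
In \emph{PODC}, 2019.

\bibitem[GH16]{GH16}
M.~Ghaffari and B.~Haeupler.
Distributed algorithms for planar networks II: Low-congestion shortcuts, MST, and min-cut.
In \emph{SODA}, 2016.

\bibitem[GKP98]{GKP98}
J.~A. Garay, S.~Kutten, and D.~Peleg.
A sublinear time distributed algorithm for minimum-weight spanning trees.
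\emph{SIAM J. Comput.}, 27(1), 1998.

\bibitem[GKS17]{GKS17}
M.~Ghaffari, F.~Kuhn, and H.-H. Su.
Distributed MST and routing in almost mixing time.
In \emph{PODC}, 2017.

\bibitem[GL18]{GL18}
M.~Ghaffari and J.~Li.
New distributed algorithms in almost mixing time via transformations from parallel algorithms.
In \emph{DISC}, 2018.

\bibitem[HP26]{HP26}
B.~Haeupler and A.~Paramonov.
Expander routing under adversarial deletions via temporal aggregation.
arXiv:2611.03457, 2026.

\bibitem[HRG22]{HRG22}
B.~Haeupler, H.~R\"acke, and M.~Ghaffari.
Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality.
In \emph{STOC}, 2022.

\bibitem[HWZ21]{HWZ21}
B.~Haeupler, D.~Wajc, and G.~Zuzic.
Universally-optimal distributed algorithms for known topologies.
In \emph{STOC}, 2021.

\bibitem[KP21]{KP21}
S.~Kogan and M.~Parter.
Low-congestion shortcuts in constant diameter graphs.
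In \emph{PODC}, 2021. arXiv:2106.01894.

\bibitem[Lei92]{Lei92}
F.~T. Leighton.
\emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}.
Morgan Kaufmann, 1992.

\bibitem[LR99]{LR99}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms.
\emph{J. ACM}, 46(6), 1999.

\bibitem[Mor94]{Mor94}
M.~Morgenstern.
Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$.
\emph{J. Combin. Theory Ser. B}, 62(1), 1994.

\bibitem[Wag02]{Wag02}
D.~Wagner.
A generalized birthday problem.
In \emph{CRYPTO}, 2002.

\end{thebibliography}
\end{document}
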